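\documentclass[a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Hall theorem for linear hypergraphs and Nov\'ak's conjecture on cyclic Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule

\begin{abstract}
Nov\'ak conjectured in 1974 that, in a cyclic Steiner triple system of order $v\equiv1\bmod 6$, one block can be taken from each orbit so that no residue modulo $v$ is used twice. We prove this conjecture for every $v$. We also prove its extension, proposed by Feng, Horsley and Wang, to all cyclic Steiner systems $S(2,k,v)$ with $k\geq3$, short orbit included. These statements were known for $v$ prime and for $v$ large with respect to $k$. Beyond cyclic groups, we show that the members of a difference family of index one and block size $k\geq 3$ in any finite group have pairwise disjoint translates. All these results are instances of a Hall-type theorem for linear hypergraphs under a minimum degree hypothesis. It is obtained by proving that a quadratic form attached to matchings is positive definite, affine planes being the only exceptions.
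\end{abstract}

\hrule

\section*{Introduction}

\subsubsection*{Cyclic designs and distinct residues}

Building a design by translating a few sets of residues is one of the oldest methods of combinatorics. A Steiner system $S(2,k,v)$ is a collection of $k$-subsets, the blocks, of a set of $v$ points, such that any two points lie in exactly one block. It is \emph{cyclic} when its points are the elements of $\Z/v\Z$ and the translates of a block are again blocks. The system is then determined by a set of \emph{base blocks}, one in each orbit. For instance, the translates of
\[
\{0,1,3\},\qquad\{0,4,13\},\qquad\{0,5,11\},\qquad\{0,7,17\}
\]
modulo $25$ form an $S(2,3,25)$. Answering questions of Heffter, Peltesohn \cite{Pel} proved in 1939 that a cyclic $S(2,3,v)$ exists exactly when $v\equiv1,3\bmod6$ and $v\neq9$.

\medskip

Each base block can be replaced by any of its translates. The system above is thus also generated by
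\[
\{0,1,3\},\qquad\{2,6,15\},\qquad\{5,10,16\},\qquad\{4,11,21\},
\]
where the twelve residues are now distinct. Nov\'ak \cite{Nov} conjectured in 1974 that \emph{every} cyclic $S(2,3,v)$ with $v\equiv 1\bmod 6$ has pairwise disjoint base blocks. This has been checked for $v\leq61$, see \cite{CR}. Dinitz and Rodney \cite{DR} constructed one such system for each $v\equiv1\bmod 6$, and the orders $v\equiv3\bmod6$ are considered in \cite{DS}.

\medskip

To our knowledge, the strongest results so far are those of Feng, Horsley and Wang \cite{FHW}. They extended the conjecture to all cyclic systems $S(2,k,v)$ and proved it in two cases. The first is that of a prime $v$. It relies on a theorem of Karasev and Petrov \cite{KP}, and hence on Alon's Nullstellensatz \cite{Alon}, which needs a field. The second is that of a sufficiently large $v$, for fixed $k$, and relies on asymptotic results about hypergraphs. Note that a chosen block can forbid $k^2$ translates of another one. A greedy choice is therefore only guaranteed to place about $v/k^2$ blocks, which for triples is two thirds of the required number.

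\medskip

A problem of the same shape appears in the work of Chapelier-Laget, Gerber, Jacon and Lecouvey \cite{CGJL} on the entropy of affine permutations. They need a lattice vector of given norm, subject to the condition that certain residues be distinct. Their idea is to start from a solution which ignores this condition, and to move it by the group preserving the norm. What remains is a rearrangement statement in which the norm plays no role. In type $A$, this is a theorem of M.~Hall \cite{Hall}. In type $C$, they prove an analogue of that theorem by the Nullstellensatz, and here too the modulus has to be prime.

\subsubsection*{Disjoint representatives, matchings, and Nov\'ak's conjecture}

For designs, the analogue of the norm is the list of differences of the base blocks, and the group preserving it translates each block separately. The rearrangement statement that we need concerns sets of size $k\geq3$ and arbitrary moduli. It is covered neither by Hall's theorem nor by the Nullstellensatz argument, and we prove it by working over the real numbers.

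\medskip

Our first result, Theorem \ref{th_novak}, is Nov\'ak's conjecture for all $v$. It holds more generally for any family of $k$-subsets with distinct differences in any finite group, where $k\geq3$. Two of the ingredients are known. One is the topological Hall theorem, which originates in work of Aharoni and Haxell \cite{AH} and which we use in Meshulam's homological form \cite{Mes}. The other is Garland's method \cite{Gar} for bounding a Laplacian, brought to problems of disjoint representatives by Aharoni, Berger and Meshulam \cite{ABM} and refined by Lew \cite{Lew}. For orbits of blocks, the matching criteria of \cite{AH,ABM} do not go beyond the greedy range. The gain here comes from keeping the diagonal term of the Laplacian, which counts the blocks avoiding a given matching, and from bounding it by means of degrees.

\medskip

Secondly, we determine how far this argument goes. In Theorem \ref{th_definite} we show that, for a linear $k$-uniform hypergraph with $k\geq3$ and minimum degree greater than $km$, the complex of matchings has no real homology in dimension $m-1$, unless the hypergraph is an affine plane. At minimum degree $km+1$ the Laplacian bound can have negative terms, and we compensate for them by showing that they are isolated. This yields the Hall-type Theorem \ref{th_hall}.

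\medskip

Thirdly, this critical degree is exactly the one produced by a short orbit. The easy half of Hall's theorem shows that affine planes of order $k\geq 3$ are never cyclic. We thus obtain in Theorem \ref{th_cyclic} the conjecture of Feng, Horsley and Wang on cyclic Steiner systems for all $k\geq3$ and all $v$.

\medskip

Section \ref{sec_setting} turns the problem into one of disjoint representatives. Section \ref{sec_form} introduces the quadratic form and ends with the proof of Nov\'ak's conjecture. The critical degree is treated in Section \ref{sec_critical}, and general cyclic Steiner systems in Section \ref{sec_cyclic}. The proofs of the main theorems use only counting and linear algebra.

\section{Base blocks and disjoint representatives}
\label{sec_setting}

In this section we isolate the two properties of orbits of blocks that will matter: linearity and degrees. Throughout the paper, $k\geq3$ is an integer.

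\subsection{Generalities on linear hypergraphs}

\begin{Def}
A \emph{linear $k$-graph} is a finite nonempty set $\cH$ of $k$-element sets, called \emph{blocks}, any two of which share at most one element. Its set of \emph{points} $V$ is the union of its blocks. The \emph{degree} of a point is the number of blocks containing it, and $\delta=\delta(\cH)$ is the smallest degree of a point.
\end{Def}

Steiner systems are linear $k$-graphs. An \emph{affine plane} is a system $S(2,k,k^2)$; all its degrees are equal to $k+1$.

An \emph{$m$-matching} is a set $\sigma$ of $m$ pairwise disjoint blocks. A block is \emph{free} for $\sigma$ if it is disjoint from all blocks of $\sigma$, and we write $F(\sigma)$ for the number of such blocks.

\begin{Lem}\label{lem_count}
Let $\cH$ be a linear $k$-graph.
\begin{enumerate}
\item We have $|V|\geq(k-1)\delta+1$, and equality implies that $\cH$ is a Steiner system.
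\item If $S\subset V$ and $z\in V\setminus S$, then at least $\delta-|S|$ blocks contain $z$ and avoid $S$.
\item Assume $\delta>km$ and set $w=|V|-km$. Then, for every $m$-matching $\sigma$,
\[
w\geq k(k-2)m+k\qquad\text{and}\qquad F(\sigma)\geq\frac{(\delta-km)\,w}{k}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Two blocks through a point $z$ have no other point in common. This gives the first two assertions. In the third, the bound on $w$ follows from the first assertion and $\delta\geq km+1$. By the second assertion, each of the $w$ points not covered by $\sigma$ lies in at least $\delta-km$ free blocks, and each free block is counted $k$ times in this way.
\end{proof}

\subsection{Orbits of blocks}

\begin{Def}
Let $G$ be a finite group. A \emph{difference packing} in $G$ is a family $T_1,\ldots,T_t$ of $k$-subsets such that the $tk(k-1)$ elements $x^{-1}y$, for $1\leq i\leq t$ and distinct $x,y\in T_i$, are pairwise distinct. It is a \emph{$(G,k,1)$-difference family} if these elements exhaust $G\setminus\{1\}$.
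\end{Def}

\begin{Lem}\label{lem_packing}
Let $T_1,\ldots,T_t$ be a difference packing in $G$. The sets $gT_i$, for $g\in G$ and $1\leq i\leq t$, are distinct and form a linear $k$-graph. For each $i$, every element of $G$ lies in exactly $k$ of the sets $gT_i$.
\end{Lem}

\begin{proof}
Suppose that $gT_i$ and $hT_j$ share two points $gx=hx'$ and $gy=hy'$, with $x,y\in T_i$ and $x',y'\in T_j$. Then $x^{-1}y=x'^{-1}y'$, so $i=j$ and $x=x'$, and hence $g=h$. Finally, $z\in gT_i$ if and only if $g\in zT_i^{-1}$.
\end{proof}

An orbit of blocks of a cyclic $S(2,k,v)$ is \emph{full} if it has $v$ elements, and \emph{short} otherwise. The following facts are classical.

\begin{Lem}\label{lem_orbits}
A cyclic $S(2,k,v)$ has at most one short orbit. If there is one, then $k$ divides $v$ and this orbit consists of the cosets of the subgroup of order $k$. Any representatives of the full orbits form a difference packing.
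\end{Lem}

\begin{proof}
Let $B$ be a block with stabiliser $K\neq\{0\}$, and let $x,y\in B$. The blocks $B$ and $B+y-x$ both contain $y+K$, so they coincide and $y-x\in K$. Thus $B$ is a coset of $K$, which is then the only subgroup of order $k$ of $\Z/v\Z$.

Let now $T_1,\ldots,T_t$ represent the full orbits, and suppose that $y-x=y'-x'\neq0$ with $x,y\in T_i$ and $x',y'\in T_j$. The blocks $T_i+x'-x$ and $T_j$ both contain $x'$ and $y'$, so they coincide. Hence $i=j$, and $x=x'$ because the orbit is full.
\end{proof}

\subsection{Hall's theorem and the problem to be solved}

Let $\cB_1,\ldots,\cB_t$ be nonempty families of sets. We say that they have \emph{disjoint representatives} if there are pairwise disjoint sets $B_1\in\cB_1,\ldots,B_t\in\cB_t$. For $I\subset\{1,\ldots,t\}$, we put $\cB_I=\bigcup_{i\in I}\cB_i$.

Write $\cA_n$ for the set of vectors of $(\Z/n\Z)^n$ with distinct coordinates. In the form used in \cite[Section 2]{CGJL}, Hall's theorem \cite{Hall} reads
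\begin{equation}\label{eq_hall}
\cA_n+\cA_n=\cA_n-\cA_n=\{h\in(\Z/n\Z)^n\mid h_1+\cdots+h_n=0\}.
\end{equation}
This is a statement about disjoint representatives of orbits. Indeed, take two copies of $\Z/n\Z$, and let $\cB_i$ consist of the pairs formed by an element $x$ of the first copy and the element $x+h_i$ of the second. Then $h\in\cA_n-\cA_n$ if and only if $\cB_1,\ldots,\cB_n$ have disjoint representatives.

By Lemmas \ref{lem_packing} and \ref{lem_orbits}, Nov\'ak's conjecture will follow from a positive answer to the next question, in which the group no longer appears:
\begin{equation}\label{qu}
\begin{array}{c}
\text{if $\cB_1,\ldots,\cB_t$ partition a linear $k$-graph and each point lies in $k$ blocks}\\
\text{of each $\cB_i$, do these families have disjoint representatives?}
\end{array}
\end{equation}

\section{A quadratic form on matchings and its consequences}
\label{sec_form}

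We now reduce Question \eqref{qu} to the positivity of a real quadratic form, which we then compare with a diagonal one.

\subsection{The spaces and the form}

Let $\cH$ be a linear $k$-graph. For $m\geq1$, let $C^m=C^m(\cH)$ be the space of alternating functions $\varphi:\cH^m\to\R$ which vanish unless their arguments are pairwise disjoint. Set $C^0=\R$. For an $m$-matching $\sigma$ and $\varphi,\psi\in C^m$, the product $\varphi(\sigma)\psi(\sigma)$ does not depend on the ordering of $\sigma$. We use the scalar product $\langle\varphi,\psi\rangle=\sum_\sigma\varphi(\sigma)\psi(\sigma)$, where each matching is counted once.

Define $d:C^m\to C^{m+1}$ and $\partial:C^{m+1}\to C^m$, on pairwise disjoint blocks, by
\begin{align*}
d\varphi(B_0,\ldots,B_m)&=\sum_{i=0}^m(-1)^i\varphi(B_0,\ldots,\widehat{B_i},\ldots,B_m),\\
\partial\psi(B_1,\ldots,B_m)&=\sum_{B\in\cH}\psi(B,B_1,\ldots,B_m).
\end{align*}
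These are the usual coboundary and boundary maps of the simplicial complex of matchings. They are adjoint to each other, and $\partial\partial=0$.

\begin{Def}
For $m\geq1$, the quadratic form $Q_m$ of $\cH$ is defined on $C^m$ by
\[
Q_m(\varphi)=\|d\varphi\|^2+\|\partial\varphi\|^2.
\]
\end{Def}

If $\varphi\in C^m$ satisfies $\partial\varphi=0$ and is orthogonal to $\partial C^{m+1}$, then $d\varphi=0$ and $Q_m(\varphi)=0$. Therefore
\begin{equation}\label{eq_hodge}
Q_m\text{ positive definite}\quad\Longrightarrow\quad\{\varphi\in C^m\mid\partial\varphi=0\}=\partial C^{m+1}.
\end{equation}

\subsection{From positivity to disjoint representatives}

The next proposition is the homological Hall theorem of \cite{Mes}, combined with \eqref{eq_hodge} as in \cite{ABM}. We include a proof for completeness.

\begin{Prop}\label{prop_tophall}
Let $\cB_1,\ldots,\cB_t$ be a partition of a linear $k$-graph $\cH$ into nonempty families. Assume that, whenever $|I|\geq2$, the form $Q_{|I|-1}$ of $\cB_I$ is positive definite. Then $\cB_1,\ldots,\cB_t$ have disjoint representatives.
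\end{Prop}

\begin{proof}
Extension by zero embeds $C^m(\cB_J)$ in $C^m(\cB_I)$ for $J\subset I$, and it commutes with $\partial$.
\begin{enumerate}
\item We construct elements $c_I\in C^{s}(\cB_I)$, for $I=\{i_1<\cdots<i_s\}$, such that $c_\emptyset=1$ and
\begin{equation}\label{eq_chain}
\partial c_I=\sum_{p=1}^s(-1)^{p-1}c_{I\setminus\{i_p\}}.
\end{equation}
For $s=1$, take the indicator function of one block of $\cB_{i_1}$. Let $s\geq2$, and assume that the construction has been done for smaller sets. The right-hand side of \eqref{eq_chain} lies in $C^{s-1}(\cB_I)$. Its image under $\partial$ is zero, since each $c_{I\setminus\{i_p,i_q\}}$ appears there twice, with opposite signs. So $c_I$ exists by \eqref{eq_hodge}.

\item Let $N_I$ be the sum of the values of $c_I$ on $\cB_{i_1}\times\cdots\times\cB_{i_s}$, with $N_\emptyset=1$. Evaluate \eqref{eq_chain} at $(B_2,\ldots,B_s)\in\cB_{i_2}\times\cdots\times\cB_{i_s}$ and sum over all these tuples. On the right, only $p=1$ contributes, because $c_{I\setminus\{i_p\}}$ vanishes when one argument is in $\cB_{i_p}$. We get $N_{I\setminus\{i_1\}}$. On the left, we get the sum of the $c_I(B,B_2,\ldots,B_s)$ with $B\in\cB_I$. For $p\geq2$, the terms with $B\in\cB_{i_p}$ cancel upon exchanging $B$ and $B_p$, and $N_I$ remains. Hence $N_I=1$ for all $I$.
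\end{enumerate}
In particular, $c_{\{1,\ldots,t\}}$ is nonzero at some element of $\cB_1\times\cdots\times\cB_t$, whose entries are therefore pairwise disjoint.
\end{proof}

\subsection{Comparison with a diagonal form}

\begin{Def}
The \emph{excess} of an $m$-matching $\sigma$ is the integer $\eps(\sigma)=F(\sigma)-(k-1)m$.
\end{Def}

\begin{Prop}\label{prop_diag}
For every linear $k$-graph, every $m\geq1$ and every $\varphi\in C^m$, we have
\[
Q_m(\varphi)\geq\sum_\sigma\eps(\sigma)\,\varphi(\sigma)^2,
\]
where $\sigma$ runs over the $m$-matchings.
\end{Prop}

\begin{proof}
We start with the standard expansion of $\|d\varphi\|^2$. Each $m$-matching $\sigma$ lies in $F(\sigma)$ matchings of size $m+1$, so the square terms add up to $\sum_\sigma F(\sigma)\varphi(\sigma)^2$. A cross term corresponds to an $(m+1)$-matching and two of its blocks $B,B'$. Order this matching as $(B,B',\eta)$. Then
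\[
d\varphi(B,B',\eta)=\varphi(B',\eta)-\varphi(B,\eta)+\cdots,
\]
so the cross term is $-2\varphi(B,\eta)\varphi(B',\eta)$. This gives
\begin{equation}\label{eq_expand}
\|d\varphi\|^2=\sum_\sigma F(\sigma)\varphi(\sigma)^2-\sum_\eta\ \sum_{B\cap B'=\emptyset}\varphi(B,\eta)\varphi(B',\eta),
\end{equation}
where $\eta$ runs over the $(m-1)$-matchings and the inner sum is over ordered pairs of blocks.

By linearity, any two blocks, equal or not, satisfy
\[
\mathbf 1_{B\cap B'=\emptyset}=1-|B\cap B'|+(k-1)\mathbf 1_{B=B'}.
\]
Fix $\eta$ and put $x_B=\varphi(B,\eta)$. We obtain
\begin{align*}
\sum_{B\cap B'=\emptyset}x_Bx_{B'}
&=\Big(\sum_Bx_B\Big)^2-\sum_{z\in V}\Big(\sum_{B\ni z}x_B\Big)^2+(k-1)\sum_Bx_B^2\\
&\leq\big(\partial\varphi(\eta)\big)^2+(k-1)\sum_B\varphi(B,\eta)^2.
\end{align*}
Each $m$-matching arises from $m$ pairs $(B,\eta)$. The double sum in \eqref{eq_expand} is thus at most $\|\partial\varphi\|^2+(k-1)m\|\varphi\|^2$, and the proposition follows.
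\end{proof}

\begin{Cor}\label{cor_easy}
If $m\geq1$ and $\delta(\cH)\geq km+2$, then $Q_m$ is positive definite.
\end{Cor}

\begin{proof}
Lemma \ref{lem_count} gives $F(\sigma)\geq2(k-2)m+2$ for every $m$-matching $\sigma$. Since $k\geq3$, we have $2(k-2)\geq k-1$, so all excesses are positive.
\end{proof}

\subsection{Proof of Nov\'ak's conjecture}

\begin{Th}\label{th_novak}
Let $k\geq3$.
\begin{enumerate}
\item Question \eqref{qu} has a positive answer.
\item If $T_1,\ldots,T_t$ is a difference packing in a finite group $G$, there are $g_1,\ldots,g_t\in G$ such that $g_1T_1,\ldots,g_tT_t$ are pairwise disjoint.
\item Every cyclic $S(2,k,v)$ with $k\nmid v$ has pairwise disjoint base blocks. In particular, this holds for every cyclic $S(2,3,v)$ with $v\equiv1\bmod6$.
\end{enumerate}
\end{Th}

\begin{proof}\
\begin{enumerate}
\item Let $|I|\geq2$ and $m=|I|-1$. Every point has degree $k|I|=km+k$ in $\cB_I$. By Corollary \ref{cor_easy}, the form $Q_m$ of $\cB_I$ is positive definite, and Proposition \ref{prop_tophall} applies.
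\item By Lemma \ref{lem_packing}, the first point applies to the families $\cB_i=\{gT_i\mid g\in G\}$.
\item By Lemma \ref{lem_orbits}, all orbits are full and any base blocks form a difference packing. We conclude by the second point.\qedhere
\end{enumerate}
\end{proof}

\section{The critical degree and a Hall theorem for linear hypergraphs}
\label{sec_critical}

A short orbit adds one family to be represented, but raises the degrees only by one. To handle it, we have to extend Corollary \ref{cor_easy} to minimum degree $km+1$. In this case excesses can be negative.

\begin{Exa}
The direct product of the triple systems of orders $7$ and $3$ is an $S(2,3,21)$ containing an $S(2,3,9)$. Its degrees are equal to $10=3\cdot3+1$. Let $\sigma$ consist of three disjoint blocks of the subsystem. Each of the $12$ remaining points lies in $9$ blocks meeting the subsystem and in one free block. Hence $F(\sigma)=4$ and $\eps(\sigma)=-2$.
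\end{Exa}

\subsection{Comparing two matchings}

In this subsection, $\cH$ is a linear $k$-graph with $\delta(\cH)>km$, and $m\geq2$. By Lemma \ref{lem_count}, every $m$-matching satisfies $F(\sigma)\geq(k-2)m+1$. In particular,
\begin{equation}\label{eq_basic}
F(\sigma)\geq m+1\qquad\text{and}\qquad\eps(\sigma)\geq-(m-1).
\end{equation}

\begin{Lem}\label{lem_two}
Let $\sigma_1,\sigma_2$ be $m$-matchings covering the sets of points $U_1,U_2$. Put $a=|U_1\setminus U_2|=|U_2\setminus U_1|$, and assume that at least $e$ blocks are contained in $U_1\setminus U_2$ or in $U_2\setminus U_1$. Then $(k-1)\big(\eps(\sigma_1)+\eps(\sigma_2)\big)\geq R(a,e)$, where
\[
R(a,e)=(a+1)\big(k(k-2)m+k-a\big)-(k-2)a^2+(k-1)e-2(k-1)^2m.
\]
\end{Lem}

\begin{proof}
The set $D=V\setminus(U_1\cup U_2)$ has $w-a$ points, where $w=|V|-km$. We count the pairs $(z,B)$ such that $B$ is a block avoiding $U_1\cap U_2$ and $z\in B\cap D$. Since $|U_1\cap U_2|=km-a$, Lemma \ref{lem_count} gives at least $(a+1)(w-a)$ such pairs.

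The blocks avoiding $U_1\cap U_2$ are of three kinds.
\begin{itemize}
\item Those meeting both $U_1\setminus U_2$ and $U_2\setminus U_1$. By linearity there are at most $a^2$ of them, and each has at most $k-2$ points in $D$.
\item Those free for exactly one of $\sigma_1,\sigma_2$. Each has at most $k-1$ points in $D$, and at least $e$ of them have none.
\item Those free for both. Each has $k\leq2(k-1)$ points in $D$.
\end{itemize}
It follows that
\[
(a+1)(w-a)\leq(k-2)a^2+(k-1)\big(F(\sigma_1)+F(\sigma_2)-e\big).
\]
It remains to use $w\geq k(k-2)m+k$ and $F(\sigma_i)=\eps(\sigma_i)+(k-1)m$.
\end{proof}

Two $m$-matchings are \emph{neighbours}, written $\sigma\sim\sigma'$, if their union is an $(m+1)$-matching. Thus a neighbour of $\sigma$ is obtained by replacing one block of $\sigma$ by a block free for $\sigma$.

\begin{Prop}\label{prop_isolated}
Let $\sigma_1,\sigma_2$ be distinct $m$-matchings and put $E=\eps(\sigma_1)+\eps(\sigma_2)$.
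\begin{enumerate}
\item If $\sigma_1\sim\sigma_2$, then $E\geq2(m-1)$.
\item If $\sigma_1$ and $\sigma_2$ have $m-1$ blocks in common, then $E>0$.
\item If $m\geq4$ and $\sigma_1,\sigma_2$ have a common neighbour, then $E>0$.
\end{enumerate}
\end{Prop}

\begin{proof}\
\begin{enumerate}
\item Lemma \ref{lem_two} applies with $a=k$ and $e=2$. Since $m\geq2$ and $k\geq 3$, we have
\[
R(k,2)-2(k-1)(m-1)=k^2(k-3)m-k^3+2k^2+4k-4\geq k(k-2)^2-4\geq-1.
\]
Hence $(k-1)\big(E-2(m-1)\big)\geq-1$. As $E$ is an integer and $k-1\geq2$, we get $E\geq2(m-1)$.

\item If the two remaining blocks are disjoint, the first point applies. Otherwise they share exactly one point, so $a=k-1$, and
\[
R(k-1,0)=\big(k(k-2)^2-2\big)(m-1)>0.
\]

\item Let $\sigma'$ be a common neighbour. Write $\sigma_i=(\sigma'\setminus\{A_i\})\cup\{B_i\}$, with $A_i\in\sigma'$ and $B_i$ free for $\sigma'$. If $A_1=A_2$ or $B_1=B_2$, the second point applies. Otherwise
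\[
U_1\setminus U_2=A_2\cup(B_1\setminus B_2),\qquad U_2\setminus U_1=A_1\cup(B_2\setminus B_1).
\]
We can then take $(a,e)=(2k-1,0)$ if $B_1$ meets $B_2$, and $(a,e)=(2k,4)$ if not. For $k=3$, we find
\[
R(5,0)=10m-37>0,\qquad R(6,4)=13m-49>0.
\]
For $k\geq4$, the bounds $2k-1\leq a\leq2k$ give
\begin{align*}
R(a,e)&\geq2k^2\big((k-2)m-1\big)-4k^2(k-2)-2(k-1)^2m\\
&=2k^2\big((k-3)m-2k+3\big)+2(2k-1)m\\
&\geq2k^2(2k-9)+8(2k-1)&&\text{since $m\geq4$.}
\end{align*}
The last expression equals $24$ for $k=4$, and both its terms are positive for $k\geq5$.\qedhere
\end{enumerate}
\end{proof}

Call an $m$-matching $\sigma$ \emph{poor} if $\eps(\sigma)\leq0$, and \emph{rich} otherwise.

\begin{Cor}\label{cor_three}
All neighbours of a poor matching are rich. Moreover, every rich matching $\sigma'$ satisfies
\[
\sum_{\sigma\sim\sigma',\ \sigma\text{ poor}}|\eps(\sigma)|\leq\eps(\sigma').
\]
\end{Cor}

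\begin{proof}
Let $\sigma$ be poor and $\sigma'\sim\sigma$. Point 1 of Proposition \ref{prop_isolated} gives $\eps(\sigma')\geq|\eps(\sigma)|+2(m-1)$. Thus $\sigma'$ is rich, and $\eps(\sigma')\geq3|\eps(\sigma)|$ by \eqref{eq_basic}. It now suffices to see that $\sigma'$ has at most three poor neighbours. By Point 2, two of them cannot omit the same block of $\sigma'$, so there are at most $m$. If $m\geq4$, there is at most one by Point 3.
\end{proof}

\subsection{Positivity of the form}

\begin{Th}\label{th_definite}
Let $k\geq3$ and $m\geq1$. Let $\cH$ be a linear $k$-graph with $\delta(\cH)>km$ which is not an affine plane. Then $Q_m$ is positive definite. In particular, the reduced real homology of the complex of matchings of $\cH$ vanishes in dimension $m-1$.
\end{Th}

\begin{proof}
Suppose first that $m=1$. By Lemma \ref{lem_count} we have $|V|\geq(k-1)\delta+1\geq k^2$, and $|V|=k^2$ would make $\cH$ an affine plane. So $F(\sigma)\geq(|V|-k)/k>k-1$ for every $1$-matching $\sigma$, and we conclude by Proposition \ref{prop_diag}.

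Let now $m\geq2$, and let $\varphi\in C^m$ satisfy $Q_m(\varphi)=0$, so that $d\varphi=0$. Take an $m$-matching $\sigma$ and a block $B$ free for $\sigma$. The relation $d\varphi(B,\sigma)=0$ expresses $\varphi(\sigma)$ as a signed sum of the values of $\varphi$ at the $m$ neighbours of $\sigma$ containing $B$. Apply the Cauchy--Schwarz inequality and sum over the $F(\sigma)$ choices of $B$. With \eqref{eq_basic}, this gives
\begin{equation}\label{eq_charge}
\varphi(\sigma)^2\leq\frac{m}{F(\sigma)}\sum_{\sigma'\sim\sigma}\varphi(\sigma')^2\leq\frac m{m+1}\sum_{\sigma'\sim\sigma}\varphi(\sigma')^2.
\end{equation}
We use Proposition \ref{prop_diag}, then \eqref{eq_charge} for the poor matchings, together with Corollary \ref{cor_three}:
\begin{align*}
0&\geq\sum_{\sigma'\text{ rich}}\eps(\sigma')\varphi(\sigma')^2-\sum_{\sigma\text{ poor}}|\eps(\sigma)|\,\varphi(\sigma)^2\\
&\geq\sum_{\sigma'\text{ rich}}\Big(\eps(\sigma')-\frac m{m+1}\sum_{\sigma\sim\sigma',\ \sigma\text{ poor}}|\eps(\sigma)|\Big)\varphi(\sigma')^2\\
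&\geq\frac1{m+1}\sum_{\sigma'\text{ rich}}\eps(\sigma')\varphi(\sigma')^2.
\end{align*}
So $\varphi$ vanishes on the rich matchings. The neighbours of a poor matching are rich, hence \eqref{eq_charge} shows that $\varphi$ vanishes on the poor ones as well. The last assertion of the theorem is \eqref{eq_hodge}.
\end{proof}

\subsection{The Hall-type theorem}

\begin{Th}\label{th_hall}
Let $k\geq3$, and let $\cB_1,\ldots,\cB_t$ be a partition of a linear $k$-graph into nonempty families. Assume that
\[
\delta(\cB_I)>k(|I|-1)\qquad\text{for every nonempty }I\subset\{1,\ldots,t\},
\]
and that no union of two of the families is an affine plane. Then $\cB_1,\ldots,\cB_t$ have disjoint representatives.
\end{Th}

\begin{proof}
If $|I|\geq3$, then $\delta(\cB_I)>k+1$, so $\cB_I$ is not an affine plane either. Theorem \ref{th_definite} therefore applies to $\cB_I$, with $m=|I|-1$, whenever $|I|\geq2$. We conclude by Proposition \ref{prop_tophall}.
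\end{proof}

\begin{Rem}\
\begin{enumerate}
\item The criterion of \cite{AH} asks that each $\cB_I$ contain more than $k(|I|-1)$ disjoint blocks, and \cite{ABM} allows fractional matchings. On $v$ points, both force $v>k^2(t-1)$. Theorem \ref{th_hall} says that for linear hypergraphs, affine planes apart, the size of a largest matching can be replaced by the minimum degree.
\item The strict inequality and the exception are needed. Indeed, split a projective plane with lines of size $k$ into any two families, or an affine plane into two unions of parallel classes. In neither case are there disjoint representatives.
\item The statement is false for $k=2$. Partition the pairs of $\Z/6\Z$ according to their differences $\pm1$, $\pm2$ and $3$. The degree condition holds. However, disjoint pairs with differences $1$ and $3$ leave out one even and one odd residue, which cannot differ by $2$.
\end{enumerate}
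\end{Rem}

\section{Disjoint base blocks in all cyclic Steiner systems}
\label{sec_cyclic}

We return to orbits of blocks, this time allowing a short one.

\subsection{Point-transitive groups}

\begin{Prop}\label{prop_transitive}
Let $\cH$ be a linear $k$-graph on $v$ points which is not an affine plane, and let $\Gamma$ be a group of automorphisms of $\cH$ acting transitively on the points. If at most one $\Gamma$-orbit of blocks has fewer than $v$ elements, then the $\Gamma$-orbits of blocks have disjoint representatives.
\end{Prop}

\begin{proof}
By transitivity, an orbit of $\ell$ blocks covers each point exactly $k\ell/v$ times. This is a positive integer, and it is at least $k$ if $\ell\geq v$. A union of $s$ orbits thus has minimum degree at least $k(s-1)+1$. If a union of two orbits were an affine plane, it would cover all pairs of points and would equal $\cH$ by linearity. So Theorem \ref{th_hall} applies.
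\end{proof}

\begin{Exa}\label{exa_parabola}
Affine planes have to be excluded, even for abelian groups. Let $p$ be an odd prime. In $(\Z/p\Z)^2$, the vertical lines and the translates of the parabola $\{(x,x^2)\}$ form an affine plane with two orbits of blocks under translation. Each of these parabolas meets each vertical line.
\end{Exa}

\subsection{The cyclic case}

It is known that this cannot happen in a cyclic group. We give a short proof, based on the elementary inclusion in \eqref{eq_hall}.

\begin{Lem}\label{lem_noplane}
For $k\geq3$, there is no cyclic $S(2,k,k^2)$.
\end{Lem}

\begin{proof}
Such a system has $k^2+k$ blocks. By Lemma \ref{lem_orbits}, they are the $k$ cosets of $k\Z/k^2\Z$ and the $k^2$ translates of a block $T$, whose differences are distinct. The block $T$ meets each coset at most once, hence exactly once. Write $T=\{x_i\mid i\in\Z/k\Z\}$ with $x_i\equiv i\bmod k$, and define $h_i\in\Z/k\Z$ by
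\[
x_{i+1}-x_i\equiv1+kh_i\pmod{k^2}.
\]
The $h_i$ are distinct, that is, $h\in\cA_k$. Summing the congruences over $i$ gives $\sum_ih_i\equiv-1\bmod k$. On the other hand $h+h\in\cA_k+\cA_k$, so $2\sum_ih_i\equiv0\bmod k$ by \eqref{eq_hall}. Thus $k$ divides $2$, a contradiction.
\end{proof}

Lemmas \ref{lem_orbits} and \ref{lem_noplane} show that Proposition \ref{prop_transitive} applies to every cyclic Steiner system, with $\Gamma=\Z/v\Z$. This settles the conjecture of Feng, Horsley and Wang for these systems.

\begin{Th}\label{th_cyclic}
For all $k\geq3$ and all $v$, every cyclic $S(2,k,v)$ has pairwise disjoint base blocks, one in each orbit, full or short.
\end{Th}

\begin{Exa}
The blocks $\{0,1,4\}$, $\{0,2,8\}$ and $\{0,5,10\}$ generate a cyclic $S(2,3,15)$, the last orbit being short. Disjoint base blocks are $\{2,3,6\}$, $\{4,11,13\}$ and $\{0,5,10\}$.
\end{Exa}

\subsection{Consequences for existence problems}

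As in \cite{CGJL}, any existence theorem without the condition of distinct residues now yields one with this condition. For example, Zhang, Feng and Wang \cite{ZFW} proved that a cyclic $S(2,4,v)$ exists if and only if $v\equiv1,4\bmod12$ and $v\notin\{16,25,28\}$. Theorems \ref{th_novak} and \ref{th_cyclic} give the following.

\begin{Cor}\
\begin{enumerate}
\item For $k\geq3$, a finite group $G$ has a $(G,k,1)$-difference family with pairwise disjoint members if and only if it has a $(G,k,1)$-difference family.
\item For $v\geq4$, there is a cyclic $S(2,4,v)$ with pairwise disjoint base blocks if and only if $v\equiv1,4\bmod12$ and $v\notin\{16,25,28\}$.
\end{enumerate}
\end{Cor}

In the same way, the existence results of \cite{DR,DS} for triples follow directly from Peltesohn's theorem.

\begin{Rem}
Two further conjectures discussed in \cite{FHW} are not addressed here. One concerns cyclic designs of large order in which two points lie in $\lambda\geq2$ blocks, so that linearity is lost. The other is a signed strengthening of Nov\'ak's conjecture. For $v=6t+1$, it asks that the $3t$ residues in the base blocks be nonzero and distinct up to sign. In other words, they should form a vector in the hyperoctahedral orbit of $(1,2,\ldots,3t)$ studied in \cite[Section 5]{CGJL}. No point is left uncovered in that problem, and our count of free blocks does not apply to it.
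\end{Rem}

\begin{thebibliography}{CGJL26}

\bibitem[ABM05]{ABM} R.~Aharoni, E.~Berger and R.~Meshulam. Eigenvalues and homology of flag complexes and vector representations of graphs. \emph{Geom. Funct. Anal.}, 15:555--566, 2005.

\bibitem[AH00]{AH} R.~Aharoni and P.~Haxell. Hall's theorem for hypergraphs. \emph{J. Graph Theory}, 35:83--88, 2000.

\bibitem[Alo99]{Alon} N.~Alon. Combinatorial Nullstellensatz. \emph{Combin. Probab. Comput.}, 8:7--29, 1999.

\bibitem[CGJL26]{CGJL} N.~Chapelier-Laget, T.~Gerber, N.~Jacon and C.~Lecouvey. Entropy of affine permutations and universality of affine atomic lengths. arXiv:2603.22256, 2026.

\bibitem[CR99]{CR} C.~J.~Colbourn and A.~Rosa. \emph{Triple Systems}. Oxford University Press, 1999.

\bibitem[DR97]{DR} J.~H.~Dinitz and P.~Rodney. Disjoint difference families with block size 3. \emph{Util. Math.}, 52:153--160, 1997.

\bibitem[DS02]{DS} J.~H.~Dinitz and N.~Shalaby. Block disjoint difference families for Steiner triple systems: $v\equiv3\bmod6$. \emph{J. Statist. Plann. Inference}, 106:77--86, 2002.

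\bibitem[FHW21]{FHW} T.~Feng, D.~Horsley and X.~Wang. Nov\'ak's conjecture on cyclic Steiner triple systems and its generalization. \emph{J. Combin. Theory Ser. A}, 184:105515, 2021.

\bibitem[Gar73]{Gar} H.~Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. \emph{Ann. of Math.}, 97:375--423, 1973.

\bibitem[Hal52]{Hall} M.~Hall, Jr. A combinatorial problem on abelian groups. \emph{Proc. Amer. Math. Soc.}, 3:584--587, 1952.

\bibitem[KP12]{KP} R.~N.~Karasev and F.~V.~Petrov. Partitions of nonzero elements of a finite field into pairs. \emph{Israel J. Math.}, 192:143--156, 2012.

\bibitem[Lew24]{Lew} A.~Lew. Laplacian eigenvalues of independence complexes via additive compound matrices. \emph{Discrete Anal.}, 2024.

\bibitem[Mes01]{Mes} R.~Meshulam. The clique complex and hypergraph matching. \emph{Combinatorica}, 21:89--94, 2001.

\bibitem[Nov75]{Nov} J.~Nov\'ak. A note on disjoint cyclic Steiner triple systems. In \emph{Recent Advances in Graph Theory (Proc. Symp. Prague 1974)}, pages 439--440. Academia, Prague, 1975.

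\bibitem[Pel39]{Pel} R.~Peltesohn. Eine L\"osung der beiden Heffterschen Differenzenprobleme. \emph{Compositio Math.}, 6:251--257, 1939.

\bibitem[ZFW22]{ZFW} M.~Zhang, T.~Feng and X.~Wang. The existence of cyclic $(v,4,1)$-designs. \emph{Des. Codes Cryptogr.}, 90:1611--1628, 2022.

\end{thebibliography}

\end{document}
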